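\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Pent}{\mathcal{P}}
\newcommand{\Proj}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ps}{\operatorname{ps}}
\newcommand{\emphdef}[1]{\emph{\textbf{#1}}}

\title{The $(4,3)$-Problem for Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

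\begin{document}
\begin{abstract}
We study finite families of planar convex sets in which three of every four members have a common point. Our first main result is that three points pierce every such family of disks, whatever their radii. This is best possible, and extends a theorem of Kyn\v{c}l and Tancer on congruent disks. The second is the same bound for translates of a centrally symmetric convex set. We also show that four points pierce any finite family of planar convex sets in which four of every six members meet.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Piercing problems of $(p,q)$-type go back to Hadwiger and Debrunner \cite{HD57}. A family has the \emph{$(p,q)$-property} if among any $p$ of its members, some $q$ have a common point. Its \emph{piercing number} $\tau$ is the least size of a point set that meets every member. The planar case of the \emphdef{Hadwiger--Debrunner Theorem} reads as follows.
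\emph{If $p\geq q\geq 3$ and $2q>p+2$, then every finite family of at least $p$ convex sets in $\R^2$ with the $(p,q)$-property is pierced by $p-q+1$ points.}
Here and below, all members of our families are nonempty. Alon and Kleitman \cite{AK92} showed that for all $p\geq q\geq3$, the piercing number of such families is bounded in terms of $p$ and $q$. The optimal bound is denoted by $\HD_2(p,q)$.

The first case outside the range of Hadwiger and Debrunner is the \emphdef{$(4,3)$-Problem}. Kleitman, Gy\'arf\'as and T\'oth \cite{KGT01} proved that $\HD_2(4,3)\leq13$, and McGinnis \cite{McG} lowered the bound to $9$. For a long time, no family was known to need more than three points. Very recently, Lee \cite{Lee26} proved that $\HD_2(4,3)=4$.

Which classes of sets, then, are pierced by three points? Kyn\v{c}l and Tancer \cite{KT08} proved that under the $(4,3)$-property, the largest piercing number is three for congruent disks, and also for positively homothetic triangles. Fat sets were considered by Gao and Zerbib \cite{GZ}. For disks of arbitrary radii, the best bounds that we know of are three from below and four from above, the latter being a special case of Lee's theorem. Our first main result closes this gap.

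\begin{theorem}[$(4,3)$-Theorem for disks]\label{thm:disks}
Let $\F$ be a finite family of closed disks in the plane, of arbitrary positive radii. Assume that among any four members of $\F$, some three have a common point.

\noindent Then $\F$ can be pierced by three points.
\end{theorem}

\begin{remark}
By \cite{KT08}, two points do not suffice, even for congruent disks. It is also worth comparing Theorem~\ref{thm:disks} with Danzer's solution of Gallai's problem \cite{Da86}: for pairwise intersecting disks, the optimal number of points is four. We see that the fourth point is needed only if there are four disks no three of which meet.
\end{remark}

Gr\"unbaum \cite{Gr59} proved that pairwise intersecting translates of a centrally symmetric convex body in the plane are pierced by three points, and Karasev \cite{Ka00} removed the assumption of symmetry. Our second main result is a $(4,3)$ version of Gr\"unbaum's theorem. It extends the result of Kyn\v{c}l and Tancer on congruent disks to every normed plane.

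\begin{theorem}[$(4,3)$-Theorem for symmetric translates]\label{thm:translates}
Let $\F$ be a finite family of translates of a centrally symmetric compact convex set in the plane. Assume that $\F$ has the $(4,3)$-property.

\noindent Then $\F$ can be pierced by three points.
\end{theorem}

We derive both theorems from a statement about general convex sets.

\begin{definition}[Projective sextet]\label{def:sextet}
Six pairwise intersecting sets form a \emph{projective sextet} if they can be numbered $1,\dots,6$ so that none of the triples
\begin{equation}\label{eq:odd}
124,\quad 125,\quad 135,\quad 136,\quad 146,\quad 234,\quad 236,\quad 256,\quad 345,\quad 456
\end{equation}
has a common point.
\end{definition}

These ten triples are the faces of the six-vertex triangulation of the projective plane.

\begin{theorem}[Three points, or a projective sextet]\label{thm:sextet}
Let $\F$ be a finite family of convex sets in the plane with the $(4,3)$-property. Assume that no six members of $\F$ form a projective sextet.

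\noindent Then $\F$ can be pierced by three points.
\end{theorem}

\begin{remark}[Relation to the work of Lee and He]\label{rem:credit}
The proof of Theorem~\ref{thm:sextet} follows the method of Lee \cite{Lee26}, an account of which is given by He \cite[Section~3]{He26}. The following ideas are Lee's: covering the space of triples of points according to the sets that they miss, recording the parity of three winding numbers, and comparing a class of degree four on a diagonal with its values on two coordinate subspaces. So is the identification of an exceptional six-set configuration as the obstruction. He \cite[Proposition~3.2]{He26} used this method to show that three points suffice for pairwise intersecting families that have both the $(4,3)$- and the $(6,4)$-property. For pairwise intersecting families, Theorem~\ref{thm:sextet} is implicit in these works.

We add three things. We write the class of degree four as a signed count of pentagons. We average this count over random choices, which accommodates disjoint members without an extra point. Finally, we rule out projective sextets for disks and for symmetric translates by assigning weights to pairs of sets.
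\end{remark}

Theorem~\ref{thm:sextet} also has a consequence for arbitrary convex sets on the line $2q=p+2$, the boundary of the range of Hadwiger and Debrunner.

\begin{cor}[The boundary of the Hadwiger--Debrunner range]\label{cor:boundary}
We have $\HD_2(6,4)\leq4$. More generally, $\HD_2(2q-2,q)\leq q$ for every $q\geq4$.
\end{cor}

Lee's theorem, combined with the usual reduction, yields the bound $q+1$, and the trivial lower bound is $q-1$. Keller \cite{Ke26} proved that $q-1$ is the true value when $q$ is sufficiently large, so the interest of Corollary~\ref{cor:boundary} lies in small values of $q$.

We proceed as follows. Section~\ref{sec:prelim} contains standard tools and a combinatorial lemma. In Section~\ref{sec:cochains}, we introduce the two cochains on which the argument rests. We prove Theorem~\ref{thm:sextet} in Section~\ref{sec:sextet}, Theorems~\ref{thm:disks} and \ref{thm:translates} in Section~\ref{sec:weights}, and Corollary~\ref{cor:boundary} in Section~\ref{sec:boundary}. None of the proofs uses a result of \cite{Lee26} or \cite{He26} as a black box.

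\section{Preliminaries}\label{sec:prelim}

The piercing number and all of our intersection hypotheses depend only on which subfamilies have a common point. Thus, we may assume that our convex sets are compact. Indeed, pick a point in each nonempty intersection of a subfamily, and replace every member by the convex hull of the picked points that it contains. Families with at most three members are pierced by three points, so they need no attention.

We use \v{C}ech cochains with rational coefficients; see \cite[Chapter~II]{Go58}. Let $(U_A)_{A\in\F}$ be a finite open cover of a manifold $M$. An \emph{alternating $k$-cochain} $\varphi$ assigns to each tuple $(A_0,\dots,A_k)$ a locally constant function $U_{A_0}\cap\dots\cap U_{A_k}\to\Q$, and is alternating in its arguments. It is a \emph{cocycle} if
\[
(\delta\varphi)(A_0,\dots,A_{k+1}):=\sum_{i=0}^{k+1}(-1)^i\varphi(A_0,\dots,\widehat{A_i},\dots,A_{k+1})=0 .
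\]
A cocycle determines a class $[\varphi]\in H^k(M;\Q)$. Taking classes commutes with pullbacks and with refinements of the cover, in particular, with passing to a subcover. If $t$ is an alternating $2$-cocycle, then $[t]^2$ is the class of the alternating cocycle $\frac1{120}Q(t)$, where
\begin{equation}\label{eq:square}
Q(t)(A_0,\dots,A_4):=\sum_{\sigma\in S_5}\sgn(\sigma)\,
t(A_{\sigma(0)},A_{\sigma(1)},A_{\sigma(2)})\,t(A_{\sigma(2)},A_{\sigma(3)},A_{\sigma(4)}).
\end{equation}

\begin{definition}
A \emph{two-graph} on a finite set $V$ is a partition of the three-element subsets of $V$ into \emph{odd} and \emph{even} triples such that any four vertices span an even number of odd triples. It is \emph{sparse} if any four vertices span at least one even triple. Two vertices are \emph{twins} if every triple containing both of them is even.
\end{definition}

It follows from the parity condition that the transposition of two twins is an automorphism. Two examples will be important. The \emph{pentagon} $\Pent$ has vertex set $\Z_5$, and its odd triples are $\{i,i+2,i+3\}$ for $i\in\Z_5$. The two-graph $\Proj$ has vertex set $\{1,\dots,6\}$, and its odd triples are those in \eqref{eq:odd}. By inspection, $\Proj$ has the following properties.
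\begin{enumerate}[(R1)]
\item Every pair of vertices lies in two odd and two even triples.
\item Any four vertices span two odd and two even triples.
\item The complement of an even triple is odd, and conversely.
\end{enumerate}

The next lemma is a small case of the classification by Frankl and F\"uredi \cite{FF84} of triple systems in which any four vertices span zero or two triples. We include the short proof.

\begin{lemma}\label{lem:twins}
A sparse two-graph without twins is isomorphic to $\Pent$ if it has five vertices, and to $\Proj$ if it has six.
\end{lemma}

\begin{proof}
Fix a vertex $v$, and let $G$ be the graph on the other vertices in which $AB$ is an edge when $vAB$ is odd. A triple avoiding $v$ is odd if, and only if, it spans an odd number of edges of $G$. Hence, $G$ determines the two-graph. By sparseness, $G$ contains no triangle, and no four of its vertices induce exactly two disjoint edges. An isolated vertex of $G$ would be a twin of $v$, and two vertices with the same neighborhood would be twins.

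Suppose that $G$ is bipartite. The neighborhoods of the vertices in one class are nested, since otherwise four vertices induce two disjoint edges. They are also nonempty and distinct, so neither class is larger than the other. Thus, $G$ has four vertices, and it is a path. If $G$ is not bipartite, then, being triangle-free on at most five vertices, it is a $5$-cycle. These two graphs arise from $\Pent$ with $v=0$, and from $\Proj$ with $v=1$.
\end{proof}

\section{Two cochains: the pentagon sign and the winding number}\label{sec:cochains}

The pairs of vertices of $\Pent$ that lie in exactly one odd triple are the pairs $\{i,i+1\}$. So every automorphism of $\Pent$ is a rotation or a reflection of $\Z_5$, and hence an even permutation. This justifies the following definition.

\begin{definition}[Pentagon sign]
Let $A_0,\dots,A_4$ be vertices of a two-graph $\Gamma$. If there is a permutation $\sigma$ such that $i\mapsto A_{\sigma(i)}$ is an isomorphism from $\Pent$ to the two-graph induced on these vertices, then we set $\ps_\Gamma(A_0,\dots,A_4)=\sgn(\sigma)$. Otherwise, we set $\ps_\Gamma(A_0,\dots,A_4)=0$.
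\end{definition}

The function $\ps_\Gamma$ is alternating and invariant under isomorphisms.

\begin{lemma}[The pentagon sign is closed]\label{lem:closed}
If $\Gamma$ is a sparse two-graph on six vertices that is not isomorphic to $\Proj$, then $\delta\ps_\Gamma=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:twins}, $\Gamma$ has two twins. Transposing them changes the sign of $\delta\ps_\Gamma$, since this function is alternating. It also leaves the value unchanged, since the transposition is an automorphism.
\end{proof}

\begin{lemma}[The pentagon sign is a square]\label{lem:square}
Let $\Gamma$ be a sparse two-graph on five vertices. Let $t$ be an alternating function on ordered triples with $\delta t=0$, which is $\pm1$ on the odd triples and $0$ on the even ones. Then $Q(t)=-40\ps_\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $A$ and $A'$ are twins. Then $t(A,A',B)=0$ for all $B$, and $\delta t=0$ yields $t(A,B,C)=t(A',B,C)$ for all other vertices $B,C$. Thus, both sides are invariant under the transposition of $A$ and $A'$. As they are alternating, both vanish.

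By Lemma~\ref{lem:twins}, we may now assume that $\Gamma=\Pent$, and evaluate at $(0,1,2,3,4)$. The equation $\delta t(1,2,3,4)=0$ reads $t(1,3,4)=t(4,1,2)$. Its rotations show that $t(i,i+2,i+3)$ does not depend on $i$.

Consider the terms of \eqref{eq:square} with $\sigma(2)=0$. Such a term is nonzero only if its two triples are $\{0,2,4\}$ and $\{0,1,3\}$, so there are eight of them. They are all equal, because a term is not changed by swapping the first two entries of $\sigma$, by swapping the last two, or by reversing their order. The permutation $(2,4,0,1,3)$ is odd, and $t(2,4,0)\,t(0,1,3)=t(2,4,0)\,t(3,0,1)=1$. Hence, these terms contribute $-8$. Rotations are even, so each of the five values of $\sigma(2)$ contributes the same amount.
\end{proof}

Next, we turn to geometry. Let $\F$ be a finite family of compact convex sets. We identify the plane with $\mathbb{C}$, and set $S^2=\mathbb{C}\cup\{\infty\}$ and $U_A=S^2\setminus A$. Fix a point $c_A\in A$ for each member $A$, and a point $z_{AB}=z_{BA}\in A\cap B$ for each intersecting pair. Let $\gamma_{AB}$ be the polygonal path $c_A,z_{AB},c_B$, which lies in $A\cup B$.

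For pairwise intersecting members $A,B,C$ and for $p\in U_A\cap U_B\cap U_C$, let $t_p(A,B,C)$ be the winding number of the closed curve $\gamma_{AB}\gamma_{BC}\gamma_{CA}$ around $p$. Winding numbers around $\infty$ are zero. Clearly, $t_p$ is alternating and locally constant in $p$. Moreover, $\delta t_p=0$ on any four pairwise intersecting members that miss $p$, as each path is traversed once in each direction. The following lemma is a version of the properties of the winding cocycles used in \cite{Lee26,He26}.

\begin{lemma}\label{lem:winding}
Let $A,B,C$ be pairwise intersecting members of $\F$, and $p,q\in U_A\cap U_B\cap U_C$.
\begin{enumerate}[(a)]
\item If $A\cap B\cap C\neq\emptyset$, then $t_p(A,B,C)=0$.
\item Both $t_p(A,B,C)$ and $t_p(A,B,C)-t_q(A,B,C)$ belong to $\{-1,0,1\}$.
\item Let $\F_0\subseteq\F$ be a pairwise intersecting subfamily with no common point. Then $p\mapsto t_p$ is a cocycle on the cover $(U_A)_{A\in\F_0}$ of $S^2$, and its class $\eta\in H^2(S^2;\Q)$ is nonzero.
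\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), the curve lies in the star-shaped set $A\cup B\cup C$, which misses $p$.

For (b), straighten the path $z_{CA},c_A,z_{AB}$ inside $A$, and do the same inside $B$ and $C$. The curve becomes a triangle, and the nonzero winding numbers of a triangle are either all equal to $1$, or all equal to $-1$.

For (c), consider the meromorphic function $s_A(p)=c_A-p$ on $U_A$. It has no zero there, and its only pole is a simple one at $\infty$. The quotients $s_B/s_A$ are the transition functions of a holomorphic line bundle on $S^2$, of which $(s_A)$ is a meromorphic section. So the degree of this bundle is $-1$. On the other hand,
\[
\ell_{AB}(p)=\int_{\gamma_{AB}}\frac{dz}{z-p},\qquad \ell_{AB}(\infty)=0,
\]
is a continuous logarithm of $s_B/s_A$ on $U_A\cap U_B$, and $\ell_{AB}+\ell_{BC}+\ell_{CA}=2\pi i\,t_p(A,B,C)$. Therefore, $\eta$ is the first Chern class of the bundle, up to sign.
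\end{proof}

\section{Proof of Theorem~\ref{thm:sextet} -- Three points, or a projective sextet}\label{sec:sextet}

Assume for a contradiction that $\tau(\F)\geq4$. By the $(4,3)$-property, no four members of $\F$ split into two disjoint pairs, and no three members are pairwise disjoint. Hence, all disjoint pairs have a member in common. Deleting this member, if there is a disjoint pair at all, we obtain a pairwise intersecting subfamily $\F_0$ with $\tau(\F_0)\geq3$.

Let $M=S^2\times S^2\times S^2$ and $V_A=U_A\times U_A\times U_A$. Since no three points pierce $\F$, the open sets $V_A$ with $A\in\F$ cover $M$. We will construct a class in $H^4(M;\Q)$ whose restrictions to three submanifolds are incompatible.

\subsection*{A random two-graph}
Fix $P=(p_1,p_2,p_3)\in M$, and let $\F_P=\{A\in\F: P\in V_A\}$. For each disjoint pair $\{A,B\}$ in $\F_P$, choose any polygonal path $\gamma_{AB}$ in the plane from $c_A$ to $c_B$ that avoids $p_1,p_2,p_3$, and let $\gamma_{BA}$ be its reverse. For these pairs, let $\xi_{AB}=\xi_{BA}\in\{0,1\}$ be independent fair random bits. For intersecting pairs, keep the paths of Section~\ref{sec:cochains}, and set $\xi_{AB}=0$. We declare a triple $ABC$ in $\F_P$ to be odd if
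\[
\xi_{AB}+\xi_{BC}+\xi_{CA}+\sum_{j=1}^3\bigl(\text{winding number of }\gamma_{AB}\gamma_{BC}\gamma_{CA}\text{ around }p_j\bigr)
\]
is odd. Among the four triples of a quadruple, each path and each bit occurs twice. So we have defined a random two-graph $\Gamma_P$ on $\F_P$.

Replacing the path of a disjoint pair $\{A,B\}$ by another one has the same effect as adding a constant to $\xi_{AB}$ modulo two. Thus, \emph{the distribution of $\Gamma_P$ does not depend on the choice of the paths}. When $P$ moves slightly, we may keep the paths, and the winding numbers do not change. It follows that the distribution of the two-graph induced on given members $A_0,\dots,A_k$ is a locally constant function of $P\in V_{A_0}\cap\dots\cap V_{A_k}$.

We claim that every outcome of $\Gamma_P$ is sparse, and contains no copy of $\Proj$. By Lemma~\ref{lem:winding}(a), three members with a common point always form an even triple. So sparseness follows from the $(4,3)$-property. Suppose that six members induce $\Proj$. If they are pairwise intersecting, then they form a projective sextet, contrary to our assumption. So two of them, $A$ and $B$, are disjoint. By (R1), there are two even triples $ABC$ and $ABD$, and by (R2), the triples $ACD$ and $BCD$ are odd. Then no three of $A,B,C,D$ have a common point, a contradiction. This proves the claim.

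Now, for $P\in V_{A_0}\cap\dots\cap V_{A_4}$, define
\[
\Phi(A_0,\dots,A_4)(P)=\mathbb{E}\,\ps_{\Gamma_P}(A_0,\dots,A_4).
\]
This is an alternating $4$-cochain on the cover $(V_A)_{A\in\F}$. By the claim, Lemma~\ref{lem:closed} and the linearity of expectation, $\Phi$ is a cocycle. Let $\omega=[\Phi]\in H^4(M;\Q)$.

\subsection*{Three restrictions}
Let $\eta$ be the class given by Lemma~\ref{lem:winding}(c) for $\F_0$. Denote its pullbacks from the factors of $M$ by $\eta_1,\eta_2,\eta_3$, and its pullbacks from the factors of $N=S^2\times S^2$ by $\alpha,\beta$. Then $\alpha^2=\beta^2=0$ and $\alpha\beta\neq0$. Consider the maps $f_0,f_1,f_2\colon N\to M$ given by
\[
f_0(p,q)=(p,p,q),\qquad f_1(p,q)=(p,\infty,q),\qquad f_2(p,q)=(\infty,p,q).
\]
The classes $\eta_1\eta_2$, $\eta_1\eta_3$, $\eta_2\eta_3$ form a basis of $H^4(M;\Q)$. Their images under $f_0^*$ are $0,\alpha\beta,\alpha\beta$, under $f_1^*$ they are $0,\alpha\beta,0$, and under $f_2^*$ they are $0,0,\alpha\beta$. Consequently,
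\begin{equation}\label{eq:additive}
f_0^*\omega=f_1^*\omega+f_2^*\omega.
\end{equation}

We compute the three terms. For each $i$, we have $f_i^{-1}(V_A)=U_A\times U_A$. As $\tau(\F_0)\geq3$, the sets $U_A\times U_A$ with $A\in\F_0$ already cover $N$, and we may work on this subcover. On $\F_0$, no random bits are involved. Furthermore, the cocycles $(p,q)\mapsto t_p$ and $(p,q)\mapsto t_q$ on this subcover represent $\alpha$ and $\beta$, respectively.

At $f_1(p,q)$ and at $f_2(p,q)$, a triple from $\F_0$ is odd if, and only if, $t_p+t_q$ is odd on it. By Lemma~\ref{lem:winding}(b), the cocycle $t_p-t_q$ is $\pm1$ on these triples and $0$ on the others. Lemma~\ref{lem:square} shows that the pullback of $\Phi$ is $-\frac1{40}Q(t_p-t_q)$. Therefore,
\[
f_1^*\omega=f_2^*\omega=-3(\alpha-\beta)^2=6\alpha\beta .
\]

At $f_0(p,q)$, a triple from $\F_0$ is odd if, and only if, $2t_p+t_q$ is odd on it, that is, $t_q=\pm1$. Applying Lemma~\ref{lem:square} to $t_q$, we obtain
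\[
f_0^*\omega=-3\beta^2=0 .
\]
So \eqref{eq:additive} says that $0=12\alpha\beta$. This contradiction proves Theorem~\ref{thm:sextet}.

\section{Proofs of Theorems~\ref{thm:disks} and \ref{thm:translates} -- Weights on pairs}\label{sec:weights}

What disks and symmetric translates have in common is that whether three of them meet is decided by a sum over the three pairs.

\begin{definition}[Threshold family]
We call $\F$ a \emph{threshold family} if there is a real number $L$, and a real weight $w(A,B)=w(B,A)$ for each intersecting pair of members, with the following property. Three pairwise intersecting members $A,B,C$ have a common point if, and only if,
\[
w(A,B)+w(B,C)+w(C,A)\leq L.
\]
The sum on the left is the \emph{weight} of the triple.
\end{definition}

\begin{proposition}\label{prop:threshold}
A threshold family with the $(4,3)$-property contains no projective sextet.
\end{proposition}

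\begin{proof}
Suppose that the members $1,\dots,6$ form a projective sextet. We refer to their triples as odd or even according to $\Proj$, and call a triple \emph{heavy} if its weight exceeds $L$. All odd triples are heavy. Arrange the ten even triples in five rows:
\[
\begin{array}{cccc}
123&145&246&356\\
123&156&245&346\\
126&134&245&356\\
126&145&235&346\\
134&156&235&246
\end{array}
\]
Each even triple appears in exactly two rows, and any two rows have exactly one triple in common. So we may view the even triples as the edges of a complete graph $K_5$ whose vertices are the rows. Two more facts can be read off from the table.
\begin{enumerate}[(i)]
\item Two even triples that lie in no common row have two elements in common.
\item The four triples in a row cover twelve pairs, once each, and their four complements cover the same twelve pairs.
\end{enumerate}
(The eight triples in (ii) are the faces of an octahedron.)

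By (ii) and (R3), each row has the same total weight as four odd triples. Hence, each row contains a heavy triple. On the other hand, two heavy even triples cannot have two elements in common. Indeed, by (R2), all four triples in their union would then be heavy, which violates the $(4,3)$-property. In view of (i), the heavy even triples are pairwise adjacent edges of $K_5$ that cover all five vertices. Such edges form a star with four edges. In other words, the heavy even triples are exactly the triples of one row.

The remaining six even triples thus have total weight at most $6L$. By (R1), the ten even triples and the ten odd triples have the same total weight. Removing the heavy row on one side and its complements on the other, we see by (ii) that six odd triples have total weight at most $6L$. This is impossible, as all of them are heavy.
\end{proof}

It remains to find the weights. In both cases, we use the following observation.

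\begin{lemma}\label{lem:inflate}
Let $K$ be a smooth convex body in the plane with the origin in its interior. Assume that the sets $a_i+r_iK$, where $r_i>0$ and $i=1,2,3$, intersect pairwise but have no common point.

\noindent Then, there is a $\lambda>1$ and a point $z$ on the boundaries of all three sets $a_i+\lambda r_iK$ such that the three outer unit normals at $z$ contain the origin in the interior of their convex hull.
\end{lemma}

\begin{proof}
Let $\lambda>1$ be the least number for which the enlarged sets have a common point $z$. Consider the outer unit normals at $z$ of those enlarged sets that have $z$ on their boundary. The origin lies in the convex hull of these normals, since otherwise, a small move of $z$ would take it into the interior of all three sets. No two of the normals are opposite, because any two of the enlarged sets have a common interior point. The assertion follows.
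\end{proof}

For disks, the weight is the angle between the two radii drawn to a crossing point of the circles. Angle sum conditions of this kind are familiar from the theory of circle patterns.

\begin{lemma}\label{lem:disks}
Every finite family of closed disks of positive radii is a threshold family.
\end{lemma}

\begin{proof}
For intersecting disks $A,B$ with centers $a,b$ and radii $r,s$, define $w(A,B)\in[0,\pi]$ by
\[
\cos w(A,B)=\min\left\{1,\frac{r^2+s^2-|a-b|^2}{2rs}\right\},
\]
and let $L=2\pi$.

First, suppose that three disks have a common point, which we take to be the origin. To the disk $A$, assign the number $h_A=\sqrt{r^2-|a|^2}$ and the unit vector $v_A=(a,h_A)/r$ in $\R^3$, and treat the other two disks likewise. Then
\[
r^2+s^2-|a-b|^2=h_A^2+h_B^2+2\langle a,b\rangle\geq 2h_Ah_B+2\langle a,b\rangle=2rs\,\langle v_A,v_B\rangle .
\]
So $w(A,B)$ is at most the spherical distance of $v_A$ and $v_B$. The three mutual distances of three points on the unit sphere add up to at most $2\pi$. Hence, the weight of the triple is at most $2\pi$.

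Next, suppose that three pairwise intersecting disks have no common point, and take $\lambda$ and $z$ from Lemma~\ref{lem:inflate}. Then $z$ is in the interior of the triangle of the centers. The angles under which the three sides are seen from $z$ add up to $2\pi$. If $\varphi$ is the angle that belongs to the side $ab$, then, by the law of cosines,
\[
\cos\varphi=\frac{r^2+s^2-|a-b|^2/\lambda^2}{2rs}>\frac{r^2+s^2-|a-b|^2}{2rs}\geq\cos w(A,B).
\]
Thus, $w(A,B)>\varphi$, and the weight of the triple exceeds $2\pi$.
\end{proof}

For translates, the role of the angle is played by the length of the boundary arc cut off by a chord.

\begin{lemma}\label{lem:translates}
Every finite family of translates of a centrally symmetric compact convex set $K$ in the plane is a threshold family.
\end{lemma}

\begin{proof}
We may assume that $K=-K$. By compactness, a sufficiently small enlargement of $K$ does not change which subfamilies have a common point. So we may also assume that $K$ is a smooth, strictly convex body.

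Let $L$ be the perimeter of $K$, let $ds$ denote arc length on $\partial K$, and let $u$ be the counterclockwise unit tangent vector. For a vector $e$, set
\[
\psi(e)=\inf\left\{\int_{\partial K}f\,ds\;:\; f\colon\partial K\to[0,1]\text{ measurable},\ \int_{\partial K}fu\,ds=e\right\}.
\]
The function $\psi$ is convex, $\psi(0)=0$, and $\psi(-e)=\psi(e)$ by the symmetry of $K$. If $I$ is the counterclockwise arc from $x$ to $y$, and $|I|$ is its length, then the choice $f=\mathbf{1}_I$ shows that
\begin{equation}\label{eq:arc}
\psi(y-x)\leq|I|.
\end{equation}
In particular, by convexity, $\psi$ is finite on $K-K$.

We claim that equality holds in \eqref{eq:arc} if $x\neq y$ and the tangent turns by less than $\pi$ along $I$. In this case, the tangent vectors along $I$ fill an arc of the unit circle shorter than a semicircle. So there is a linear functional $\ell$ with $\ell(u)\geq1$ on $I$, and $\ell(u)\leq1$ on the rest of $\partial K$. If $\int fu\,ds=y-x=\int\mathbf{1}_Iu\,ds$, then
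\[
\int_{\partial K}f\,ds-|I|=\int_{\partial K}(f-\mathbf{1}_I)\bigl(1-\ell(u)\bigr)\,ds\geq0,
\]
since the last integrand is nonnegative. This proves the claim.

For intersecting translates, we set $w(K+a,K+b)=\psi(a-b)$. Consider three pairwise intersecting translates $K+a_i$, and the convex function
\[
\Psi(x_1,x_2,x_3)=\psi(x_1-x_2)+\psi(x_2-x_3)+\psi(x_3-x_1)
\]
on $K\times K\times K$. Three boundary points split $\partial K$ into arcs of total length $L$, so $\Psi\leq L$ on triples of boundary points, by \eqref{eq:arc}. By convexity, $\Psi\leq L$ on all of $K\times K\times K$. If the translates have a common point $z$, then their weight is $\Psi(z-a_1,z-a_2,z-a_3)\leq L$.

If they have no common point, take $\lambda$ and $z$ from Lemma~\ref{lem:inflate}. The points $x_i=(z-a_i)/\lambda$ split $\partial K$ into three arcs, along each of which the tangent turns by less than $\pi$. By the claim, $\Psi(x_1,x_2,x_3)=L$. Since $\psi$ is convex and $\psi(0)=0$, we have $\psi(a_i-a_j)\geq\lambda\psi(x_j-x_i)$. So the weight of the triple is at least $\lambda L>L$.
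\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:disks} and \ref{thm:translates}]
By Lemma~\ref{lem:disks} or Lemma~\ref{lem:translates}, $\F$ is a threshold family. By Proposition~\ref{prop:threshold}, it contains no projective sextet. Now apply Theorem~\ref{thm:sextet}.
\end{proof}

\section{Proof of Corollary~\ref{cor:boundary} -- The boundary of the Hadwiger--Debrunner range}\label{sec:boundary}

We combine Theorem~\ref{thm:sextet} with the classical reduction that underlies the Hadwiger--Debrunner Theorem, and use induction on $q$. Let $q\geq4$, and let $\F$ be a finite family of at least $2q-2$ compact convex sets with the $(2q-2,q)$-property.

For each intersecting pair of members, take the lexicographically smallest point of the intersection. Let $x$ be the lexicographically largest of these points, and suppose that it comes from the pair $A,B$. Then every member $C$ that meets $A\cap B$ contains $x$. Indeed, let $y$ be the smallest point of $A\cap B\cap C$, so that $y\geq x$. Apply Helly's Theorem to $A,B,C$ and the convex set of all points smaller than $y$. It shows that $y$ is the smallest point of the intersection of two of $A,B,C$. Hence, $y\leq x$, and so $y=x$.

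Let $\F'$ consist of the members that do not contain $x$. None of them meets $A\cap B$. It suffices to show that $\tau(\F')\leq q-1$. Adding $A$ and $B$ to any $2q-4$ members of $\F'$, we see that $\F'$ has the $(2q-4,q-1)$-property.

Let $q=4$. Then $\F'$ has the $(4,3)$-property, and it inherits the $(6,4)$-property from $\F$. By (R2), no four members of a projective sextet have a common point, so $\F'$ contains no projective sextet. Theorem~\ref{thm:sextet} yields $\tau(\F')\leq3$.

Let $q\geq5$, and set $m=|\F'|$. If $m\geq2q-4$, then the induction hypothesis applies, and if $m\leq q-1$, there is nothing to prove. In the remaining case, extend $\F'\cup\{A,B\}$ to a subfamily of $\F$ of size $2q-2$, and take $q$ of its members with a common point. Since $2q-2-m<q$, one of them belongs to $\F'$, and hence $A$ and $B$ are not both among them. So at least $q-(2q-3-m)=m-q+3$ of them belong to $\F'$. We pierce these by one point, and the other members of $\F'$ one by one, using at most $q-2$ points in total. This finishes the proof of Corollary~\ref{cor:boundary}.

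\section{Concluding remarks}

We were not able to decide three natural questions. First, does Theorem~\ref{thm:translates} hold for translates of an arbitrary convex set? Karasev's theorem \cite{Ka00} gives an affirmative answer for pairwise intersecting families. In the proof of Lemma~\ref{lem:translates}, symmetry is needed to make the weight of a pair independent of its order.

Second, do three points suffice for positive homothets of an arbitrary convex body under the $(4,3)$-property? This is true for triangles by \cite{KT08}, and for ellipses by Theorem~\ref{thm:disks}.

Finally, Corollary~\ref{cor:boundary} leaves two possible values for $\HD_2(6,4)$. By Theorem~\ref{thm:sextet}, a family with the $(6,4)$-property that needs four points must have four members no three of which meet. If there is no such family, then the argument of Section~\ref{sec:boundary} extends the Hadwiger--Debrunner Theorem in the plane to the whole line $2q=p+2$, with $(4,3)$ as the only exception.

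\end{document}
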